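\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bW}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\Het}{H_{\text{\rm\'et}}}

\title{Extendability of wild and infinite automorphism groups of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

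\begin{abstract}
Let $X$ be a K3 surface with good reduction over a $p$-adic field.
We prove that a finite symplectic group $G\subset\Aut(X)$, of any order, extends to a proper smooth model if and only if it acts faithfully on the special fiber.
This holds whenever $G$ has no nontrivial normal $p$-subgroup, and every other finite symplectic group has an action that does not extend.
It also holds whenever the ramification index is less than $p-1$, and this bound is sharp.
For arbitrary subgroups of $\Aut(X)$, possibly infinite, we give a necessary and sufficient condition for extendability, which can be tested one element at a time.
\end{abstract}

\maketitle

\section{Introduction}

We fix a complete discrete valuation field $K$ of characteristic $0$, with valuation ring $\cO_K$ and perfect residue field $k$ of characteristic $p\ge0$.
When $p>0$, we write $e$ for the absolute ramification index of $K$.

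Suppose that a K3 surface $X$ over $K$ has good reduction. This means that $X$ is the generic fiber of a proper smooth algebraic space over $\cO_K$, which we call a \emph{smooth model}.
There may be many smooth models, but their special fibers are canonically identified with a single K3 surface $Y$, and there is a specialization homomorphism $\spe\colon\Aut(X)\to\Aut(Y)$ \cite[Proposition 2.2]{Mat21}.
Following Matsumoto, we call $G\subset\Aut(X)$ \emph{extendable} if, over some finite extension of $K$, its action extends to some smooth model.

Matsumoto \cite[Theorem 1.1]{Mat21} proved that $G$ is extendable if it is finite, of order prime to $p$, and symplectic (that is, trivial on $H^0(X,\Omega^2_X)$).
He also constructed non-extendable symplectic actions of $\bZ/p\bZ$ for $p\le7$.
Our first two theorems settle the problem for finite symplectic groups of every order.
We write $O_p(G)$ for the largest normal $p$-subgroup of $G$, with $O_0(G)=1$.

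\begin{thm}\label{thm:symp}
A finite symplectic subgroup $G\subset\Aut(X)$ is extendable if and only if $\spe$ is injective on $G$.
In particular, $G$ is extendable if $O_p(G)=1$, or if $p>0$ and $e<p-1$.
\end{thm}

For instance, symplectic actions of $\mathfrak A_5$, $\mathfrak S_5$, $\mathfrak A_6$ and $L_2(7)$ are extendable in every residue characteristic.
Both sufficient conditions are optimal.

\begin{thm}\label{thm:sharp}
Let $p$ be a prime.

(1) Let $G$ be a finite group that acts faithfully and symplectically on some complex K3 surface, and suppose $O_p(G)\ne1$.
Then $G$ has a faithful, symplectic, non-extendable action on a K3 surface with good reduction over a finite extension of $\bQ_p$.

(2) If $p\le7$, then $\bZ/p\bZ$ has such an action on a K3 surface with good reduction over a field $K$ with $e=p-1$.
\end{thm}

Next we consider arbitrary groups. Fix a prime $l\ne p$.
A smooth model identifies $\Het^2(X_{\overline K},\bQ_l(1))$ with $H:=\Het^2(Y_{\overline k},\bQ_l(1))$.
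Thus $g\in\Aut(X)$ gives two isometries $g_*$ and $\spe(g)_*$ of $H$.
We will see in Section \ref{sec:models} that both preserve the lattice $N:=\NS(Y_{\overline k})$.

\begin{thm}\label{thm:general}
For any subgroup $G\subset\Aut(X)$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $G$ is extendable.
\item Every element of $G$ is extendable.
\item For every $g\in G$, the maps $g_*$ and $\spe(g)_*$ are conjugate in $\GL(N)$.
\end{enumerate}
If $G$ is finite or contains an element of positive entropy, they are also equivalent to:
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item For every $g\in G$, the maps $g_*$ and $\spe(g)_*$ have the same characteristic polynomial on $H$.
\end{enumerate}
\end{thm}

Here positive entropy means that the spectral radius on $\NS(X_{\overline K})$, or equivalently on $N$, exceeds $1$.
Matsumoto \cite[Remark 2.4]{Mat21} asked whether equality of the characteristic polynomials makes an automorphism extendable.
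For finite groups such a criterion is due to Zhao \cite{Zha25}, who adapted the method used by Chiarellotto--Lazda--Liedtke \cite{CLL19} for Galois actions. We include a short proof.
The new part of Theorem \ref{thm:general} is the case of infinite groups.
For automorphisms of infinite order, the answer to Matsumoto's question is yes if the entropy is positive, and no in general if it is zero (Remark \ref{rem:parabolic}).

Zhao also used his criterion to reprove Matsumoto's theorem.
That argument needs the trace of a symplectic automorphism of $Y$ to be determined by its order.
This is true for orders prime to $p$ \cite{DK09}, but fails for wild automorphisms: in characteristic $2$ even the inversion of an elliptic fibration is symplectic.

The main point in the proof of Theorem \ref{thm:symp} is that such exceptional traces never arise by specializing a finite symplectic group.
We saturate the coinvariant lattice of $G$ inside $N$ and glue the result into a new copy of the K3 lattice (Section \ref{sec:lattice}).
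This realizes $\spe(G)$, with the same character, on a \emph{complex} K3 surface.

In Section \ref{sec:models} we show, using \cite{LM18} and \cite{CLL19}, that extendability amounts to the existence of an invariant Weyl chamber. An approach through Weyl groups was already suggested in \cite[Remark 3.7]{Mat21}.
Section \ref{sec:chambers} produces invariant chambers by means of hyperbolic geometry.
Theorems \ref{thm:symp} and \ref{thm:general} are proved in Section \ref{sec:proof}. In both, an unramified extension of $K$ suffices.
Theorem \ref{thm:sharp} is proved in Section \ref{sec:examples}, using reductions of K3 surfaces of Picard number $20$ and Hashimoto's table of coinvariant lattices \cite{Has12}.

\section{Smooth models and Weyl chambers}\label{sec:models}

After a finite unramified extension of $K$, we assume $\Pic(Y)=N$.
Let $\cP\subset N_\bR$ be the positive cone, and $\Delta\subset N$ the set of \emph{roots}, that is, of vectors of square $-2$.
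The reflections $r_\delta(x)=x+(x\cdot\delta)\delta$, for $\delta\in\Delta$, generate the Weyl group $W\subset O(H)$, which acts trivially on $N^\perp$.
The \emph{chambers} are the connected components of the complement in $\cP$ of the walls $\delta^\perp$. Closures are taken in $N_\bR$.
We use the following standard facts on reflection groups (cf.\ \cite[Chapter 8]{Huy16}).
\begin{enumerate}[(W1)]
\item The walls are locally finite in $\cP$, the group $W$ acts simply transitively on the chambers, and the ample cone of $Y$ is a chamber.
\item If $C$ is a chamber, $x,y\in\overline C$ and $w\in W$, then $x\cdot wy\ge x\cdot y$.
\item Let $x$ be a point of $\cP$ or a nonzero isotropic vector of $N\cap\overline\cP$.
Then $Wx$ meets $\overline C$ in exactly one point, and the stabilizer $W_x$ is generated by the reflections in $\Delta_x:=\Delta\cap x^\perp$.
If $x\in\overline C$, then the simple roots of $C$ lying in $\Delta_x$ are finite in number and span the same space as $\Delta_x$.
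\end{enumerate}
(For an isotropic nef class, these simple roots are the components of the reducible fibers of a genus one fibration.)

Each smooth model $\cX$ gives an isometry $s_\cX\colon\Het^2(X_{\overline K},\bQ_l(1))\to H$.
It maps $\NS(X_{\overline K})$ into $N$ and ample classes into $\cP$.
In particular the Galois action on $\NS(X_{\overline K})$ is trivial, so every class has a multiple in $\Pic(X)$.
For an ample class $L$, the model $\cX$ is called \emph{$L$-terminal} if $s_\cX(L)$ is nef.

\begin{prop}[\cite{LM18}, \cite{CLL19}]\label{prop:flops}
Let $L$ be an ample class and $\cX$ a smooth model.

(1) There is an $L$-terminal model $\cX'$ with $s_{\cX'}\in Ws_\cX$.

(2) If $\cX$ is $L$-terminal, then $\cX'\mapsto s_{\cX'}s_\cX^{-1}$ is a bijection from the isomorphism classes of $L$-terminal models onto $W_{s_\cX(L)}$.
\end{prop}

\begin{proof}
By \cite[Lemma 5.6]{LM18}, the isometry $s_{\cX'}s_\cX^{-1}$ is induced by the special fiber of the graph of $\cX\dashrightarrow\cX'$.
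With this description, (2) is \cite[Proposition 7.5 and Theorem 7.6]{CLL19}.

By \cite[Propositions 4.2 and 4.5]{LM18}, an $L$-terminal model is reached by finitely many flops in $(-2)$-curves $E$, each of which changes the sign of the degree of $L$ on $E$.
The special fiber of the graph of such a flop is the diagonal plus a multiple of $E\times E$.
It therefore acts as a nontrivial isometry of the form $x\mapsto x+m(x\cdot E)E$, which must be $r_E$. This gives (1).
\end{proof}

From now on we fix one smooth model and use it to identify the cohomology of $X$ with $H$.
By Proposition \ref{prop:flops}, we then have $s_\cX\in W$ for every smooth model $\cX$.
So the inverse image under $s_\cX$ of the ample cone of $Y$ is a chamber $C(\cX)$.
By the same proposition and (W3),
\begin{equation}\label{eq:bij}
\cX\mapsto C(\cX)\colon\quad
\{\text{$L$-terminal models}\}/{\cong}\ \longrightarrow\ \{C\mid L\in\overline C\}
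\end{equation}
is a bijection.

For $g\in\Aut(X)$, let $g\cX$ be the model obtained from $\cX$ by composing the identification $\cX_K\cong X$ with $g$.
Then $g$ extends to $\cX$ exactly when $g\cX\cong\cX$ as models.
The definition of $\spe$ gives $s_{g\cX}=\spe(g)_*\,s_\cX\,g_*^{-1}$. Hence
\[
g_*\in W\spe(g)_*,\qquad C(g\cX)=g_*C(\cX).
\]
In particular $g_*$ preserves $N$ and $\cP$, and agrees with $\spe(g)_*$ on $N^\perp$.
Unless stated otherwise, $\Aut(X)$ acts on $N$ through $g_*$, and we write $gx$ for $g_*x$.

For a chamber $C$, let $g_C$ be the unique element of $Wg_*$ that preserves $C$.
Then $g\mapsto g_C$ is a homomorphism, conjugate under $W$ to $g\mapsto\spe(g)_*$.

\begin{prop}\label{prop:chamber}
A subgroup $G\subset\Aut(X)$ is extendable if and only if it preserves a chamber.
\end{prop}

\begin{proof}
The action of $G$ on $N$ does not change when $K$ is extended. If $G$ acts on $\cX$, then it preserves $C(\cX)$.

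Conversely, suppose $G$ preserves $C$, and let $\Delta^+$ be the set of roots positive on $C$.
In order to use \eqref{eq:bij}, we look for an invariant chamber whose closure contains an ample class of $X$.

Let $V\subset N_\bQ$ be the span of the roots with finite $G$-orbit. The kernel $G_0$ of the action of $G$ on $V$ has finite index.
Summing the translates of an ample class over representatives of $G/G_0$, we get an ample class $L$ with $L\cdot gv=L\cdot v$ for all $g\in G$ and $v\in V$.
The set
\[
\Phi=\{\delta\in\Delta^+\mid G\delta\text{ is infinite and }L\cdot\delta\le0\}
\]
is finite by (W1). Choose an integer $m\ge0$ with $L\cdot\delta\ge-m$ on $\Phi$.

By B.~H.~Neumann's lemma, a group is not a finite union of cosets of subgroups of infinite index.
So we can choose successively $g_1,\dots,g_{m+2}\in G_0$ such that the sets $g_i\Phi$ are pairwise disjoint.
Put $L'=\sum_i g_iL$, which is ample.
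If $\delta\in\Delta^+$ has infinite orbit, then at most one of the roots $g_i^{-1}\delta$ lies in $\Phi$, and so $L'\cdot\delta\ge(m+1)-m>0$.
If $\delta$ has finite orbit, then $L'\cdot\delta=(m+2)L\cdot\delta$.
Thus the sign of $L'\cdot\delta$ depends only on the $G$-orbit of $\delta$.

Take $c\in C$. For small $\epsilon>0$, the point $L'+\epsilon c$ lies in a chamber $C'$.
Its positive roots are those with $L'\cdot\delta>0$, together with those in $\Delta^+\cap\Delta_{L'}$.
Hence $C'$ is $G$-invariant and $L'\in\overline{C'}$.
By \eqref{eq:bij}, we have $C'=C(\cX)$ for a unique smooth model $\cX$, and so $g\cX\cong\cX$ for all $g\in G$.
\end{proof}

\section{$G$-invariant chambers}\label{sec:chambers}

Say that $x,y\in\cP$ lie in the same \emph{facet} if $x\cdot\delta$ and $y\cdot\delta$ have the same sign ($+$, $-$ or $0$) for every root $\delta$.
The first lemma reduces the search for an invariant chamber to the search for an invariant facet. The other two find such a facet when $G\subset\Aut(X)$ is infinite.

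\begin{lem}\label{lem:facet}
Suppose that $G$ preserves a facet, and that $g_*$ and $\spe(g)_*$ have the same trace on $H$ for all $g\in G$. Then $G$ preserves a chamber.
\end{lem}

\begin{proof}
Choose a point $x$ of an invariant facet for which the finite root system $R=\Delta_x$ is as small as possible. Let $V$ be the span of $R$.
If $0\ne v\in V^G$, then for small $\epsilon>0$ the point $x+\epsilon v$ lies in an invariant facet with a smaller root system. So $V^G=0$.

Take a chamber $C$ with $x\in\overline C$. Since also $x\in g\overline C$, (W3) gives $g_C\in W_xg_*$.
Hence $g_C$ preserves $R$, and it agrees with $g_*$ on $H/V_{\bQ_l}$.
It follows that the representations $g\mapsto g_*$ and $g\mapsto g_C$ on $V$ have the same character.
Both have finite image, so the second also has no nonzero invariant vector.
But it fixes the sum of the roots of $R$ that are positive on $C$. Therefore $R=\emptyset$, and the facet of $x$ is a chamber.
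\end{proof}

The image of $G$ in $O(N)$ is a discrete group of isometries of the hyperbolic space $\cP/\bR_{>0}$.
Let $\lambda(\cdot)$ denote the spectral radius on $N$.
An isometry $\gamma$ moves every point by at least $\log\lambda(\gamma)$.
If $\lambda(\gamma)>1$, then $\gamma$ is loxodromic. It has an attracting and a repelling fixed point $\gamma^+,\gamma^-$ on the boundary, and it translates the axis joining them by $\log\lambda(\gamma)$.

\begin{lem}\label{lem:lox}
Suppose that $G$ contains a loxodromic element, and that $\lambda(g_*)=\lambda(\spe(g)_*)$ for all $g\in G$. Then $G$ preserves a facet.
\end{lem}

\begin{proof}
Let $g\in G$ be loxodromic, and suppose that a wall $\delta^\perp$ strictly separates $g^+$ from $g^-$.
Then $(x\cdot\delta)(g^nx\cdot\delta)<0$ for some $x$ on the axis and some $n\ge1$. Hence $x\cdot r_\delta g^nx<x\cdot g^nx$.
Choose a chamber $C$ with $x\in\overline C$. Since $r_\delta g^nx\in Wg_C^nx$, (W2) gives
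\[
n\log\lambda(g_C)\le\dist(x,g_C^nx)\le\dist(x,r_\delta g^nx)<\dist(x,g^nx)=n\log\lambda(g_*).
\]
This contradicts the hypothesis.

Let $\Omega$ be the set of fixed points of loxodromic elements of $G$, viewed as rays in $\overline\cP$.
We claim that no wall strictly separates two points $g^+,h^+$ of $\Omega$.
If $g$ and $h$ have the same axis, this was just shown.
Otherwise they have no common fixed point, by discreteness.
Then $g^nh^{-n}$ is loxodromic for large $n$, and its fixed points converge to $g^+$ and $h^+$. So the claim again follows from the first paragraph.

Let $x$ be a sum of finitely many vectors on rays of $\Omega$ that together span the same subspace as $\Omega$.
Then $x\in\cP$, because $\Omega$ has at least two points.
By the claim, $x\cdot\delta>0$ if and only if $\delta$ is positive on some ray of $\Omega$.
This condition is $G$-invariant, so the facet of $x$ is invariant.
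\end{proof}

\begin{lem}\label{lem:par}
Suppose that the image of $G$ in $O(N)$ is infinite and has no loxodromic element.
If $g_*$ and $\spe(g)_*$ are conjugate in $\GL(N)$ for all $g\in G$, then $G$ preserves a facet.
\end{lem}

\begin{proof}
An infinite discrete group without loxodromic elements fixes a unique boundary point.
This point is rational, since its line is the image of $(\gamma-1)^2$ for a nontrivial unipotent element $\gamma$ of the group.
So $G$ fixes a nonzero isotropic vector $f\in N\cap\overline\cP$.
Choose a chamber $C$ with $f\in\overline C$, and let $V\subset N_\bQ$ be spanned by $f$ and $\Delta_f$.
By (W3), each $g_C$ fixes $f$, lies in $W_fg_*$, and has finite order on $V$.

We show that $g_*$ also has finite order on $V$.
The isometries of $N_\bQ$ that fix $f$ and act trivially on the negative definite space $f^\perp/\bQ f$ are the transvections
\[
E_u(x)=x+(x\cdot f)u-(x\cdot u)f-\tfrac12u^2(x\cdot f)f\qquad(u\in f^\perp/\bQ f).
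\]
They satisfy $E_uE_v=E_{u+v}$ and
\begin{equation}\label{eq:square}
(E_u-1)^2x=-u^2(x\cdot f)f.
\end{equation}
Choose $m\ge1$ such that $g_*^m=E_u$ and $g_C^m=E_v$ are transvections and $E_v$ is trivial on $V$. Then $v\perp V$.
Since $E_{u-v}\in W_f$ acts trivially on $N_\bQ/V$, we have $u-v\in V/\bQ f$. Hence
\[
u^2=v^2+(u-v)^2.
\]
Now $(E_u-1)^2$ and $(E_v-1)^2$ are conjugate under $\GL(N)$, so their matrix entries have the same greatest common divisor.
By \eqref{eq:square} this gives $u^2=v^2$. Thus $u=v$, and $g_*^m$ is trivial on $V$.

A torsion subgroup of $\GL(V\cap N)$ is finite.
So by averaging we find $y\in\cP$ with $y\cdot g\delta=y\cdot\delta$ for all $g\in G$ and $\delta\in\Delta_f$.
Only finitely many roots satisfy $f\cdot\delta>0\ge y\cdot\delta$, because such roots are positive on $C$.
Hence for large $t$, the sign of $(y+tf)\cdot\delta$ is that of $f\cdot\delta$ if $\delta\notin\Delta_f$, and that of $y\cdot\delta$ if $\delta\in\Delta_f$.
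The facet of $y+tf$ is therefore invariant.
\end{proof}

\section{Overlattices of coinvariant lattices}\label{sec:lattice}

By a \emph{K3 lattice} we mean an even unimodular lattice $\Lambda$ of signature $(3,19)$. Overlattices are understood to have finite index.
We call a finite group $G\subset O(\Lambda)$ \emph{symplectic} if its coinvariant lattice $\Lambda_G=(\Lambda^G)^\perp$ is negative definite and contains no root.
Put $\varepsilon(n)=24,8,6,4,4,2,3,2$ for $n=1,\dots,8$.

\begin{lem}[\cite{Nik79a}, \cite{Muk88}]\label{lem:nikulin}
(1) A finite group of symplectic automorphisms of a complex K3 surface $Z$ embeds in $O(H^2(Z,\bZ))$ as a symplectic subgroup, with coinvariant lattice contained in $\NS(Z)$.

(2) Let $Z$ be a complex projective K3 surface, and $G\subset O(H^2(Z,\bZ))$ a symplectic subgroup with coinvariant lattice contained in $\NS(Z)$.
Then some conjugate of $G$ under the Weyl group of $\NS(Z)$ is induced by symplectic automorphisms of $Z$.

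(3) Every element $g$ of a symplectic subgroup of $O(\Lambda)$ has order at most $8$ and trace $\varepsilon(\ord g)-2$.
\end{lem}

See also \cite{Has12}. For (2), a general invariant class in the positive cone of $Z$ is orthogonal to no root, so one moves it into the ample cone and applies the Torelli theorem.

In the rest of this section $G\subset O(\Lambda)$ is symplectic, $S=\Lambda_G$, and $T=\Lambda^G$.
The lattice $\Lambda$ determines an anti-isometry of discriminant forms $S^*/S\cong T^*/T$ \cite{Nik79b}.
Hence $(g-1)S^*\subset S$ for $g\in G$, and so $G$ preserves every even overlattice of $S$.

\begin{prop}\label{prop:reglue}
Let $\tilde S$ be an even overlattice of $S$, let $R$ be its root system, and let $R^+\subset R$ be a system of positive roots.
For $g\in G$, let $\bar g\in O(\tilde S)$ be the element of $W(R)g$ preserving $R^+$.
Then $\tilde S$ embeds primitively in a K3 lattice $\tilde\Lambda$, and the $\bar g$, extended by the identity on $\tilde S^\perp$, form a symplectic subgroup of $O(\tilde\Lambda)$.
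\end{prop}

\begin{proof}
The isotropic subgroup $I=\tilde S/S$ of $S^*/S$ corresponds to an isotropic subgroup of $T^*/T$, hence to an even overlattice $\tilde T$ of $T$.
The discriminant groups of $\tilde S$ and $\tilde T$ are both identified with $I^\perp/I$, with opposite quadratic forms.
So $\tilde S$ and $\tilde T$ glue to a K3 lattice $\tilde\Lambda$ in which both are primitive.

We have $(g-1)\tilde S^*\subset(g-1)S^*\subset\tilde S$, and reflections in roots also act trivially on $\tilde S^*/\tilde S$.
Hence the group $\bar G=\{\bar g\mid g\in G\}$ extends to $\tilde\Lambda$, acting trivially on $\tilde T$.
Its coinvariant lattice lies in $\tilde S$, so it is negative definite.
Finally, $\bar G$ fixes $\sum_{\delta\in R^+}\delta$, which is orthogonal to no element of $R$. So the coinvariant lattice contains no root.
\end{proof}

The next lemma uses the classification of symplectic groups. It is not needed for Theorems \ref{thm:symp} and \ref{thm:general}.

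\begin{lem}\label{lem:table}
(1) Every even overlattice $\tilde S\ne S$ of $S$ contains a root.

(2) If $O_p(G)\ne1$, then $S$ has an even overlattice of index $p$.
\end{lem}

\begin{proof}
The number $d=|S^*/S|$ is listed for every symplectic group in \cite[Table 10.2]{Has12}. We read off two facts.

First, $d$ depends only on the abstract group $G$, except that $Q_8$ and $T_{24}$ each have two values, whose ratio is $2$.
If $\tilde S$ has no root, then by Proposition \ref{prop:reglue} it is also the coinvariant lattice of a symplectic group isomorphic to $G$.
The ratio of the two discriminants is the square $[\tilde S:S]^2$, so $\tilde S=S$. This proves (1).

Second, if $O_p(G)\ne1$, then $p^3\mid d$ for odd $p$, and $16\mid d$ for $p=2$.
Indeed, the values that occur are $343$ for $p=7$; $500$ and $625$ for $p=5$; and $216$, $324$, $432$, $729$, $972$, $1296$ for $p=3$.
The nontrivial groups with $16\nmid d$ are
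\begin{gather*}
C_3,\ C_5,\ C_7,\ C_3^2,\ \mathfrak S_3,\ D_{10},\ \mathfrak A_{3,3},\ C_3\times\mathfrak S_3,\ \mathrm{Hol}(C_5),\ C_7\rtimes C_3,\\
3^2C_4,\ \mathfrak S_{3,3},\ N_{72},\ M_9,\ \mathfrak A_5,\ \mathfrak S_5,\ \mathfrak A_6,\ L_2(7),
\end{gather*}
and all of them have $O_2(G)=1$.

On the other hand, a maximal even $\bZ_p$-lattice is a sum of hyperbolic planes and an anisotropic maximal lattice of rank at most $4$.
Its discriminant has valuation at most $2$ for odd $p$, and at most $3$ for $p=2$.
So $S\otimes\bZ_p$ is not maximal, which proves (2).
\end{proof}

\section{Proof of the extendability criteria}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Clearly (a) implies (b).
If $g$ is extendable, then $g_*=g_C$ for some chamber $C$, so (b) implies (c).
Since $g_*$ and $\spe(g)_*$ agree on $N^\perp$, condition (d) is equivalent to the same condition on $N$. In particular (c) implies (d).

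If $G$ has finite image in $O(N)$, then it fixes a point of $\cP$ and hence a facet.
If $G$ has an element of positive entropy, then (d) gives an invariant facet by Lemma \ref{lem:lox}.
In the remaining case (c) gives one by Lemma \ref{lem:par}.
In each case, (d) and Lemma \ref{lem:facet} then give an invariant chamber, and Proposition \ref{prop:chamber} gives (a).
\end{proof}

\begin{rem}\label{rem:parabolic}
In the remaining case (d) does not imply (a).
For every prime $p$, Matsumoto \cite[Section 6.5]{Mat21} gives a translation $\phi$ by a non-torsion section of an elliptic fibration with $\spe(\phi)=\mathrm{id}$.
As $\phi$ fixes the fiber class, some power $\phi^m$ with $m\ge1$ acts unipotently, and nontrivially, on $H$.
Then $\langle\phi^m\rangle$ satisfies (d) but not (c).
\end{rem}

Now let $G\subset\Aut(X)$ be finite and symplectic.
Descend $X_{\overline K}$ and $G$ to a countable algebraically closed field, and embed that field in $\bC$.
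This gives a K3 lattice $\Lambda\supset\NS(X_{\overline K})$ with an action of $G$, such that $\Lambda\otimes\bQ_l=H$.
By Lemma \ref{lem:nikulin}(1), we have $S:=\Lambda_G\subset\NS(X_{\overline K})\subset N$.

\begin{prop}\label{prop:trace}
Let $G\subset\Aut(X)$ be finite and symplectic.

(1) For $g\in G$, the trace of $\spe(g)_*$ on $H$ is $\varepsilon(\ord\spe(g))-2$.

(2) $G$ is extendable if and only if $S$ is primitive in $N$.
\end{prop}

\begin{proof}
Let $\tilde S=N\cap S_\bQ$, an even overlattice of $S$, and let $R$ be its root system.
The group $G$ acts trivially on $S^\perp\subset H$.
A general point $x\in\cP$ orthogonal to $S$ is $G$-invariant and has $\Delta_x=R$.

(1) Choose a chamber $C$ with $x\in\overline C$, and let $R^+$ consist of the roots of $R$ positive on $C$.
By (W3) we have $g_C\in W(R)g_*$.
So $g_C$ is the identity on $S^\perp$, and on $\tilde S$ it is the isometry $\bar g$ of Proposition \ref{prop:reglue}.
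By that proposition and Lemma \ref{lem:nikulin}(3), the trace of $g_C$ is $\varepsilon(\ord g_C)-2$.
Now $g_C$ is conjugate to $\spe(g)_*$, and $\Aut(Y)$ acts faithfully on $H$ in every characteristic (\cite[Theorem 1.4]{Keu16} for $p>0$). This proves (1).

(2) If $\tilde S=S$, then $R=\emptyset$, and $x$ lies in an invariant chamber.
Otherwise $R$ contains a root $\delta$, by Lemma \ref{lem:table}(1). Since $\sum_{g\in G}g\delta=0$, no chamber is invariant.
\end{proof}

The following is a version of Minkowski's classical argument. The assertion $q=p$ is \cite[Proposition 6.1]{Mat21}.

\begin{lem}\label{lem:kernel}
If $g\in\Aut(X)$ has prime order $q$ and $\spe(g)=\mathrm{id}$, then $q=p$ and $e\ge p-1$.
\end{lem}

\begin{proof}
Let $A$ be the local ring of a smooth model at the generic point of $Y$.
It is a discrete valuation ring, and a uniformizer $\pi$ of $K$ is a uniformizer of $A$.
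The automorphism $g$ acts on $A$, trivially modulo $\pi$.
Write $g=1+\pi^aD$, where $a\ge1$ and $D\colon A\to A$ is $\cO_K$-linear and nonzero modulo $\pi$. Then
\[
q\pi^aD+\sum_{i=2}^{q-1}\binom qi\pi^{ia}D^i+\pi^{qa}D^q=0.
\]
The middle terms are divisible by $q\pi^{a+1}$ and the first term is not. So $\pi^{qa}$ is not divisible by $q\pi^{a+1}$.
Thus the valuation of $q$ is at least $(q-1)a\ge q-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symp}]
If $G$ is extendable, then $g_*$ and $\spe(g)_*$ are conjugate on $H$. Since $G$ acts faithfully on $H$, the map $\spe$ is injective on $G$.

Conversely, suppose $\spe$ is injective on $G$.
By Lemma \ref{lem:nikulin}(3) and Proposition \ref{prop:trace}(1), both $g_*$ and $\spe(g)_*$ have trace $\varepsilon(\ord g)-2$.
As $G$ fixes a point of $\cP$, Lemma \ref{lem:facet} and Proposition \ref{prop:chamber} show that $G$ is extendable.

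Finally, by Lemma \ref{lem:kernel}, the normal subgroup $G\cap\ker(\spe)$ is contained in $O_p(G)$, and it is trivial if $e<p-1$.
\end{proof}

\section{Non-extendable symplectic actions}\label{sec:examples}

In this section $p$ is a prime and $\bW$ is the ring of Witt vectors of $\overline{\mathbb F}_p$.
We put $M=U\oplus E_8^{\oplus2}$, where $U$ is the hyperbolic plane and $E_8$ is negative definite.

\subsection{Reduction of K3 surfaces of Picard number $20$}

Let $X$ be a complex K3 surface of Picard number $20$.
By \cite{SI77} and \cite{Ino78} (see also \cite{Shi06}), it is the minimal resolution of a Weierstrass surface with affine equation
\begin{equation}\label{eq:inose}
y^2=x^3-3\alpha x-2\beta+t+t^{-1},\qquad \alpha^3=J'J'',\quad\beta^2=(1-J')(1-J'').
\end{equation}
Here $1728J'$ and $1728J''$ are the $j$-invariants of elliptic curves $E'$ and $E''$ with complex multiplication, and the choice of the roots $\alpha,\beta$ does not matter.
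So $X$ and its automorphisms are defined over $\overline\bQ$, and we regard them over $\overline\bQ_p$.
The zero section and the two fibers of type $\mathrm{II}^*$ give a decomposition $\NS(X)=M\oplus P'$.
The lattice $P'$ has rank $2$ and the same determinant as the transcendental lattice of $X$.

Part (1) of the next proposition is \cite[Corollary 0.5]{Mat15} when $p\ge5$. For $p=2$, compare \cite[Section 11]{ES12}.

\begin{prop}\label{prop:singular}
(1) For every $p$, the surface $X$ is defined and has good reduction over a finite extension of $\bQ_p$.

(2) Let $Y$ be the reduction, and write $N=M\oplus Q$ with $Q\supset P'$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $Y$ is ordinary, $Q$ has rank $2$, and $Q\otimes\bZ_p$ is unimodular.
\item $Q$ has rank $4$, and $Q\otimes\bZ_p$ is an anisotropic maximal even lattice.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The curves $E'$ and $E''$ have potential good reduction. So over a suitable $K$ they have integral Weierstrass equations of discriminant $1$.
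We use the usual quantities
\begin{gather*}
b_2=a_1^2+4a_2,\qquad b_4=a_1a_3+2a_4,\qquad b_6=a_3^2+4a_6,\\
c_4=b_2^2-24b_4,\qquad c_6=-b_2^3+36b_2b_4-216b_6,
\end{gather*}
with one prime for $E'$ and two for $E''$. Define
\begin{align*}
a_1&=a_1'a_1'',\qquad a_3=(a_1')^3a_3''+(a_1'')^3a_3',\qquad b_2=b_2'b_2'',\\
b_4&=(b_2')^2b_4''+(b_2'')^2b_4'-24b_4'b_4'',\\
b_6&=2b_2b_4'b_4''-b_6'c_6''-b_6''c_6'-216b_6'b_6''.
\end{align*}
Then $b_2\equiv a_1^2$ and $b_6\equiv a_3^2$ modulo $4$, and $b_4\equiv a_1a_3$ modulo $2$.
So these values come from elements $a_2,a_4,a_6\in\cO_K$.
Expanding gives $c_4=c_4'c_4''$ and $c_6=-c_6'c_6''$.
Hence we may take $\alpha=c_4/144$ and $\beta=c_6/1728$ in \eqref{eq:inose}, and that surface is isomorphic over $K$ to
\begin{equation}\label{eq:integral}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6+t+t^{-1}.
\end{equation}
Rescaling $x$ and $y$ gives a projective Weierstrass model over $\mathbb P^1_{\cO_K}$, namely
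\[
y^2+a_1txy+a_3t^3y=x^3+a_2t^2x^2+a_4t^4x+t^5+a_6t^6+t^7.
\]

We check that both fibers of this model over $\cO_K$ have only rational double points, using the normal forms of \cite[Section 24]{Lip69}.
Over $t=0$, and symmetrically over $t=\infty$, there is one singular point, of type $E_8$.
By \eqref{eq:integral}, any other singular point has $t=t_0=\pm1$, and there is at most one for each $t_0$.
Move such a point to the origin and put $s=t-t_0$. The equation becomes
\[
y^2+a_1xy-ax^2-x^3=t_0s^2-s^3+O(s^4)
\]
for some constant $a$.
If the characteristic is not $2$, or if $a_1\ne0$, then the quadratic part is not a square, and the point is of type $A$.
Otherwise a linear change of $y$ gives $y^2+x^3+s^3+O(s^4)=0$, which is of type $D_4$.

A proper model whose fibers have only rational double points admits a simultaneous resolution after a finite extension of $K$ (\cite{Art74}, \cite[Lemma 2.8]{Mat21}). This proves (1).

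(2) If $Y$ has finite height $h$, then $20\le\operatorname{rank}N\le22-2h$. So $Y$ is ordinary and $N$ has rank $20$.
Then $N\otimes\bW$ is the slope $1$ orthogonal summand of the crystalline cohomology (see \cite[II.5 and II.7.2]{Ill79}), so it is unimodular.

Otherwise $N$ has rank $22$, by the Tate conjecture \cite{MP15,KMP16}.
In this case $N^*/N\cong(\bZ/p\bZ)^{2\sigma}$ for some $\sigma$, and if $p=2$ then $x^2\in\bZ$ for all $x\in N^*$ \cite{RS81}.
Since $Q$ has rank $4$, we have $\sigma\le2$.
If $\sigma=0$ or $\sigma=2$, then $Q$ or $Q(1/p)$ respectively is a definite even unimodular lattice of rank $4$, which is impossible.
So $\det Q=p^2$, and for the same reason $Q$ has no proper even overlattice.

As its determinant is a square, $Q_\bQ$ is similar to the norm form of a quaternion algebra.
This algebra is ramified at $\infty$. It is split at each prime $q\ne p$, since an even unimodular $\bZ_q$-lattice of rank at least $3$ is isotropic.
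Hence it is ramified at $p$, and $Q\otimes\bQ_p$ is anisotropic.
\end{proof}

\subsection{Groups with a normal $p$-subgroup}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Regard $G$ as a symplectic subgroup of $O(\Lambda)$, and put $S=\Lambda_G$ and $T=\Lambda^G$.
By Lemma \ref{lem:table}(2), there is $\eta\in S^*\setminus S$ with $p\eta\in S$ and $\eta^2\in2\bZ$.
Choose $v\in T^*$ with $\eta+v\in\Lambda$. Adding an element of $T$, we may assume $v^2>0$.

The orthogonal complement of $v$ in $T_\bQ$ has two positive directions.
In particular it has dimension at least $2$, so over $\bQ_p$ it represents at least two nonzero square classes.
By weak approximation it contains a vector $v'$ such that $v'^2>0$ and $-v^2v'^2$ is not a square in $\bQ_p$.
Then $P=T\cap(\bQ v+\bQ v')$ is primitive, positive definite, and anisotropic over $\bQ_p$.

By the surjectivity of the period map and Lemma \ref{lem:nikulin}(2), there is a marked K3 surface $X$ with $\NS(X)=P^\perp$ on which $G$ acts symplectically.
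By Proposition \ref{prop:singular}(1), we may take $X$ and the action to be defined, with good reduction, over a finite extension of $\bQ_p$.
The space $P'\otimes\bQ_p$ is anisotropic, since $\det P'=\det P$.
So in either case of Proposition \ref{prop:singular}(2), the lattice $Q\otimes\bZ_p$ is maximal and anisotropic. By \cite[91:1]{OMe63}, this implies
\begin{equation}\label{eq:maximal}
Q\otimes\bZ_p=\{x\in Q\otimes\bQ_p\mid x^2\in2\bZ_p\}.
\end{equation}

For $x\in\NS(X)$ we have $\eta\cdot x=(\eta+v)\cdot x\in\bZ$. So $\eta=\eta_1+\eta_2$ with $\eta_1\in M$ and $\eta_2\in(P')^*$.
Then $\eta_2^2\in2\bZ$, and \eqref{eq:maximal} gives $\eta_2\in Q\otimes\bZ_p$.
Since also $p\eta_2\in Q$, we get $\eta_2\in Q$, and so $\eta\in N$.
Thus $S$ is not primitive in $N$, and $G$ is not extendable by Proposition \ref{prop:trace}(2).
\end{proof}

\subsection{Examples with $e=p-1$}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
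Let $G=\langle g\rangle\subset O(\Lambda)$ be symplectic of order $p=2,3,5,7$.
By Lemma \ref{lem:nikulin}(3), $S=\Lambda_G$ has rank $r=8,12,16,18$ respectively.
Since $(1-g)S^*\subset S$, the order of $S^*/S$ divides $\det(1-g\mid S)=p^{r/(p-1)}$.

Let $\tilde S\supset S$ be an even overlattice of index $p$, and let $\tilde T$ be its orthogonal complement in the lattice $\tilde\Lambda$ of Proposition \ref{prop:reglue}.
Then $\tilde T$ has rank $14,10,6,4$ and discriminant dividing $p^6,p^4,p^2,p$ respectively.
So $\tilde T\otimes\bZ_p$ has a unimodular summand of rank at least $3$, and hence a summand $U\otimes\bZ_p$.
By weak approximation there is a primitive positive definite sublattice $P\subset\tilde T$ with $P\otimes\bZ_p\cong U\otimes\bZ_p$.

Let $Y$ over $\overline{\mathbb F}_p$ be the reduction of a complex K3 surface with N\'eron--Severi lattice $P^\perp\subset\tilde\Lambda$.
Since $P'\otimes\bQ_p$ is isotropic, we are in case (i) of Proposition \ref{prop:singular}(2).
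The index of $P^\perp$ in $N$ is a power of $p$ by smooth base change, and $P^\perp$ is unimodular at $p$. So $N=P^\perp$, and $\tilde S$ is primitive in $N$.
We can therefore choose a character $\chi\colon N\to\mu_p$ with $\tilde S\cap\ker\chi=S$.

We lift $Y$ using Serre--Tate coordinates (cf.\ \cite{Nyg83}).
Let $\mathcal D$ be the universal formal deformation space of $Y$, which is formally smooth of relative dimension $20$ over $\bW$.
The formal Brauer group \cite{AM77} of the universal family is a deformation of $\widehat{\mathbb G}_m$, hence is isomorphic to $\widehat{\mathbb G}_m$.
The obstruction to lifting a line bundle lies in this group, and so defines a morphism
\[
\mathcal D\to\Hom(N,\widehat{\mathbb G}_m).
\]
Its tangent map $H^1(Y,T_Y)\to\Hom(N,H^2(Y,\cO_Y))$ is the cup product with $c_1$.
The map $c_1\colon N\otimes\overline{\mathbb F}_p\to H^1(Y,\Omega^1_Y)$ is bijective, because $N$ has rank $20$ and discriminant prime to $p$.
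So the tangent map is bijective, and the morphism is an isomorphism.

Thus $\chi$ defines a formal lifting of $Y$ over $\cO_K=\bW[\zeta_p]$, and here $e=p-1$.
The classes that lift, over $\cO_K$ or any finite extension, are exactly those in $\ker\chi$.
These include an ample class. So the lifting is a projective smooth model of a K3 surface $X$ with $\NS(X_{\overline K})=\ker\chi$.

The lattice $S$ is primitive in $\NS(X_{\overline K})$, and $g$ is trivial on $S^*/S$.
So $g$ extends to the K3 lattice of $X$, by the identity on $S^\perp$.
By Lemma \ref{lem:nikulin}(2), the surface $X_{\overline K}$ has a symplectic automorphism of order $p$ with coinvariant lattice $wS$, for some $w$ in the Weyl group of $\NS(X_{\overline K})$.
This automorphism is defined over $K$, because the Galois group acts trivially on $H$ while $\Aut(X_{\overline K})$ acts faithfully.
As $w$ preserves $N$, the lattice $wS$ is not primitive in $N$.
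By Proposition \ref{prop:trace}(2), the automorphism is not extendable.
\end{proof}

\end{document}
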